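\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{paralist}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\pro}{\mathrm{pro}\mbox{-}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Nv}{\mathrm{N}}

\theoremstyle{plain}
\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{lema}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}
\newtheorem{cor}[thm]{\textsc{Corollary}}

\theoremstyle{definition}
\newtheorem{defi}[thm]{\textsc{Definition}}
\newtheorem{ej}[thm]{\textsc{Example}}
\newtheorem{obs}[thm]{\textbf{Remark}}

\newenvironment{num}{\medskip
\refstepcounter{thm}\noindent {\bf (\thethm)}}{\vspace{0.2ex}\par}

\begin{document}

\title{A pointed counterexample to the Edwards--Hastings problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

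\begin{abstract}
A map of towers of spaces may be invertible in the pro-category of the homotopy category or, more strongly, in the homotopy category of pro-spaces. The question whether the two conditions agree goes back to Edwards and Hastings. They differ for unpointed spaces, because of homotopy idempotents that do not split. We prove that they also differ for pointed connected spaces. The terms of our towers have finite type and are as highly connected as desired. They can be taken rational, or with finite $p$-groups as homotopy groups, and the towers can be taken movable. The construction uses a simplicial group of unitriangular matrices with entries in Eilenberg--Mac Lane spaces. The terms are infinite dimensional, and the corresponding problem for compacta is not settled here.
\begin{flushright}\begin{tabular}{r}
\begin{small}\textit{2020 Mathematics Subject Classification:} 55P55 (Primary); 55U35, 55P57 (Secondary)\end{small}\\
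\begin{small}keywords: Pro-homotopy; strong shape; homotopy coherence; simplicial group\end{small}
\end{tabular}\end{flushright}
\end{abstract}

\section*{Introduction}

An inverse system of spaces has two homotopy types. One may pass to homotopy classes term by term, which leads to the category $\pro\Ho(\Ss)$ of M. Artin and B. Mazur \cite{AM} and to shape theory. Or one may keep the system strictly commutative and invert the termwise weak equivalences, which leads to the category $\Ho(\pro\Ss)$ of D. A. Edwards and H. M. Hastings \cite{EH1} and to strong shape theory. The second type remembers homotopies that the first one forgets, so there are comparison functors
$$\pi:\Ho(\pro\Ss)\longrightarrow\pro\Ho(\Ss),\qquad \pi:\Ho(\pro\Ss_\ast)\longrightarrow\pro\Ho(\Ss_\ast)$$
for unpointed and for pointed spaces.

Edwards and Hastings proved that two towers which become isomorphic under $\pi$ are already isomorphic \cite[\S 5.2]{EH1}, \cite{EH2}. Their argument replaces a given map by another one, and it leaves the following question.
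\begin{quote}
\textit{If $f$ is a map of towers and $\pi(f)$ is invertible, is $f$ itself invertible?}
\end{quote}
Its geometric forms are the question of T. A. Chapman and L. C. Siebenmann on weak proper homotopy equivalences \cite{CS}, and the question whether a shape equivalence of compacta is a strong shape equivalence \cite{DS}.

Without base points the answer for arbitrary towers is negative. This follows from the homotopy idempotent that does not split, found by J. Dydak and P. Minc \cite{D} and by P. Freyd and A. Heller \cite{FH}; see also \cite{He} and \cite{DG}. That phenomenon belongs to the fundamental group, and it disappears for pointed connected towers. For these, the invertibility of $\pi(f)$ makes $f$ an isomorphism on all homotopy pro-groups, and the Whitehead theorem gives a positive answer when the dimensions are uniformly bounded \cite[chapter 5]{EH1}. The known failures of the Whitehead theorem in infinite dimensions, such as \cite{DK}, are maps for which $\pi(f)$ is not invertible. As far as we know, the pointed connected case of the question has remained open. In this paper we answer it in the negative.\\[0.1cm]
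\indent Our towers are built from the following data, which we call a \textit{staircase}.
\begin{quote}
(St1) \textsc{Chain}: a descending chain $G_0\supset G_1\supset\cdots$ of simplicial groups.\\
(St2) \textsc{Steps}: pointed spaces $S_j$ and pointed maps $\gamma_j:S_j\rightarrow G_j$, for $j\geq 0$.\\
(St3) \textsc{Commutation}: the image of $\gamma_j$ centralizes $G_{j+2}$.
\end{quote}
A staircase determines an inclusion of pointed towers $f:X\rightarrow Y$ with $\pi(f)$ invertible. We call it \textit{essential} if, for every $m\geq 1$, the conjugate of $\gamma_0$ by $\gamma_0\cdots\gamma_{m-1}$ fails to commute with $\gamma_m$ up to homotopy.\\[0.1cm]
\noindent{\bf Theorem \ref{Obstruction}}
\textit{The map associated with an essential staircase is invertible in $\pro\Ho(\Ss_\ast)$, and it has neither a left nor a right inverse in $\Ho(\pro\Ss)$ or in $\Ho(\pro\Ss_\ast)$.}\\[0.15cm]
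\indent The point is then to find an essential staircase made of connected spaces. The classical examples rest on Thompson's group $F$ and on the infinite symmetric group. Neither embeds in the fundamental group of a space of pointed maps with connected source (remark \ref{NoPerfect}). We use unitriangular matrices instead. The commutators that must survive are then detected by cup products.\\[0.1cm]
\noindent{\bf Theorem \ref{Main}}
\textit{Let $r\geq 1$ and let $k$ be a nonzero commutative ring. There is a level inclusion $f:X\rightarrow Y$ of towers of pointed Kan complexes with the following properties.\\
\textbf{i.} All the $X_j$ and $Y_j$ are $r$-connected, and their homotopy groups are free $k$-modules of finite rank. If $k$ is finite, they have finitely many simplices in each dimension.\\
\textbf{ii.} $f$ is invertible in $\pro\Ho(\Ss_\ast)$.\\
\textbf{iii.} $f$ has neither a left nor a right inverse in $\Ho(\pro\Ss_\ast)$, nor in $\Ho(\pro\Ss)$.}\\[0.15cm]
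\indent The same construction shows the following facts about towers of pointed $r$-connected spaces of finite type.
\vspace{0.1cm}
\begin{compactitem}[-]
\item An endomorphism $e$ with $\pi(e)=1$ need not be an automorphism (corollary \ref{Endo}).
\item The maps inverted by $\pi$ are not closed by homotopy pushout (corollary \ref{Gluing}).
\item The answer is still negative for movable towers (corollary \ref{Movable}).
\end{compactitem}
\vspace{0.15cm}

Two ingredients come from earlier work. The idea of measuring the difference between shape and strong shape equivalences on function spaces and double mapping cylinders is due to Dydak, J. Segal and S. Nowak \cite{DS}, \cite{DN}. Unitriangular matrices of cochains are familiar from the theory of Massey products, see \cite{Dw}.

We stress that our complexes have finite type but are not finite. So the theorem decides the question for pointed connected towers, and it does not decide its special cases for compacta or for proper maps.\\[0.15cm]
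\indent Section 1 associates a map of towers with a staircase. Section 2 gives the obstruction to its invertibility. In section 3 we construct the unitriangular staircase and prove the main theorem, and section 4 contains the consequences listed above.

\section*{Notations and preliminaries}

\begin{num}
A \textit{space} is a simplicial set. We write $\Ss$ and $\Ss_\ast$ for the categories of spaces and of pointed spaces, and $\Ho(\Ss)$, $\Ho(\Ss_\ast)$ for their homotopy categories. If $Z$ is a Kan complex, $Z^K$ is the function space, $[K,Z]=\pi_0(Z^K)$ is the set of unpointed homotopy classes, and $\Pi(Z)$ is the fundamental groupoid. Paths are composed from right to left, like maps. We put $\mathbb{S}^a=\Delta[a]/\partial\Delta[a]$. Our references for simplicial homotopy theory are \cite{May} and \cite{GJ}.
\end{num}

\begin{num}\label{Pro}
Let $\mc{C}$ be $\Ss$ or $\Ss_\ast$, and let $\pro\mc{C}$ be its category of pro-objects. A \textit{tower} is a pro-object $X_0\leftarrow X_1\leftarrow\cdots$. A \textit{level map} is a natural transformation between pro-objects with the same index category. It is a \textit{level weak equivalence} if all its components are weak equivalences. The localization of $\pro\mc{C}$ at the level weak equivalences is denoted by $\Ho(\pro\mc{C})$. It is the homotopy category of the strict model structure \cite{EH1}, \cite{I}.

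The functor $\pro\mc{C}\rightarrow\pro\Ho(\mc{C})$ inverts the level weak equivalences, and $\pi$ is the functor that it induces. Forgetting base points is compatible with $\pi$. Geometric realization and the singular complex identify these homotopy categories with their topological analogues, so all our statements hold for towers of CW complexes as well.
\end{num}

\begin{num}\label{Nerve}
Let $\mc{G}$ be a simplicial object in small categories. We denote by $\Nv\mc{G}$ the diagonal of its degreewise nerve. The functor $\Nv$ preserves products. It sends a space $K$, seen as a degreewise discrete category, to $K$, and it sends the ordered set $[n]$ to $\Delta[n]$. A simplicial group $G$ is seen as a simplicial groupoid with one object, and $BG=\Nv G$. Thus $\Nv(K\times G)=K\times BG$.

A \textit{transformation} $\eta:u\Rightarrow v$ between simplicial functors $\mc{G}\rightarrow\mc{H}$ is a simplicial functor $\mc{G}\times[1]\rightarrow\mc{H}$ with ends $u$ and $v$. It induces a homotopy $\Nv\mc{G}\times\Delta[1]\rightarrow\Nv\mc{H}$. We use the same letters for functors and transformations as for the maps and homotopies that they induce. Two composable transformations define a functor on $\mc{G}\times[2]$. Hence, if $\Nv\mc{H}$ is a Kan complex, their composite induces the composite path in $\Pi(\Nv\mc{H}^{\Nv\mc{G}})$.
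\end{num}

\begin{num}\label{Loops}
Let $G$ be a simplicial group, and let $EG$ be the image under $\Nv$ of the simplicial groupoid with objects $G$ and exactly one arrow between any two objects. It is a contractible simplicial group. Sending the arrow $a\rightarrow b$ to $ba^{-1}$ defines a principal $G$-bundle $EG\rightarrow BG$. It follows that $BG$ is a connected Kan complex, with $\pi_{n+1}BG\cong\pi_nG$.

A map $h:K\rightarrow G$ is a transformation from the trivial functor $K\rightarrow G$ to itself, so it gives a loop $\langle h\rangle$ in $BG^K$. This loop lifts to a path in $EG^K$ from $1$ to $h$. By the exact sequence of the fibration $EG^K\rightarrow BG^K$ and by (\ref{Nerve}), $h\mapsto\langle h\rangle$ is an isomorphism of groups
$$[K,G]\cong\pi_1(BG^K,\ast).$$
\end{num}

\section{Staircases}

\begin{defi}\label{DefStaircase}
A \textit{staircase} is a sequence $(G_j,S_j,\gamma_j)_{j\geq 0}$ satisfying the following three axioms.
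\begin{compactitem}
\item[$\mathbf{(St1)}$] $G_j$ is a simplicial group, and $G_{j+1}$ is a simplicial subgroup of $G_j$.
\item[$\mathbf{(St2)}$] $S_j$ is a pointed space, and $\gamma_j:S_j\rightarrow G_j$ is a map with $\gamma_j(\ast)=1$.
\item[$\mathbf{(St3)}$] In each simplicial degree, every element $\gamma_j(s)$ commutes with every element of $G_{j+2}$.
\end{compactitem}
\end{defi}

Put $P_j=S_0\times\cdots\times S_{j-1}$, with $P_0=\ast$. A map defined on $S_i$ or on $P_{i+1}$ will be regarded, through the projection, as a map on $P_j$ for every $j>i$. With this convention, and with pointwise multiplication, we define for $m\geq 1$ the maps
$$c_m=\gamma_0\gamma_1\cdots\gamma_{m-1}:P_m\rightarrow G_0,\qquad x_m=c_m^{-1}\gamma_0\,c_m:P_m\rightarrow G_0 .$$

\begin{defi}\label{DefEssential}
A staircase is \textit{essential} if $x_m\gamma_m\neq\gamma_mx_m$ in the group $[P_{m+1},G_0]$, for every $m\geq 1$.
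\end{defi}

\begin{num}\label{Towers} \textbf{The map associated with a staircase}.\\
Consider the pointed spaces
$$X_j=P_j\times BG_{j+1}\ \subset\ Y_j=P_j\times BG_j ,$$
and let $f_j$ be the inclusion. The bonding map $q_j:Y_{j+1}\rightarrow Y_j$ is induced by the simplicial functor $P_{j+1}\times G_{j+1}\rightarrow P_j\times G_j$ given on arrows by
$$q_j(s_0,\ldots,s_j;\,g)=\big(s_0,\ldots,s_{j-1};\ \gamma_j(s_j)\,g\,\gamma_j(s_j)^{-1}\big).$$
By (St3), the conjugation is trivial when $g$ lies in $G_{j+2}$. Therefore $q_j$ restricts to a map $p_j:X_{j+1}\rightarrow X_j$, which is the product of the projection $P_{j+1}\rightarrow P_j$ and the inclusion $BG_{j+2}\subset BG_{j+1}$. We obtain two towers of pointed spaces $X=(X_j,p_j)$ and $Y=(Y_j,q_j)$, and a level map $f:X\rightarrow Y$.
\end{num}

\begin{prop}\label{WeakInverse}
There are pointed maps $r_j:Y_{j+1}\rightarrow X_j$ such that $r_jf_{j+1}=p_j$ and such that $f_jr_j$ is pointed homotopic to $q_j$. In particular, $f$ is invertible in $\pro\Ho(\Ss_\ast)$.
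\end{prop}

\begin{proof}
Let $r_j:P_{j+1}\times BG_{j+1}\rightarrow P_j\times BG_{j+1}$ be the projection. Then $r_jf_{j+1}=p_j$. The arrows $\gamma_j(s_j)$ of $G_j$ define a transformation $f_jr_j\Rightarrow q_j$. Since $\gamma_j(\ast)=1$, the induced homotopy is constant at the base point.

In $\Ho(\Ss_\ast)$ we now have $p_jr_{j+1}=r_jf_{j+1}r_{j+1}=r_jq_{j+1}$. So the $r_j$ define a morphism $Y\rightarrow X$ of $\pro\Ho(\Ss_\ast)$. Its two composites with $f$ are represented by the bonding maps, and hence they are identities.
\end{proof}

\begin{ej}\label{Symmetric}
Let $G_j$ be the discrete group of finitely supported permutations of $\{j,j+1,\ldots\}$. Let $S_j$ consist of two points, and let $\gamma_j$ send the point different from $\ast$ to the transposition $(j\ \,j+1)$. At the point of $P_{m+1}$ with no coordinate equal to $\ast$, the value of $x_m$ is $(0\ \,m)$, which does not commute with $(m\ \,m+1)$. So this staircase is essential. It is a variant of Heller's use of the infinite symmetric group \cite{He}. Its towers are not connected.
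\end{ej}

\begin{obs}\label{NoPerfect}
Let $K$ be a pointed connected space and $Z$ a pointed Kan complex. Then no fundamental group of the space of pointed maps $K\rightarrow Z$ contains a nontrivial perfect subgroup.

Indeed, we may assume that $K$ has one vertex. Restriction to the skeleta of $K$ gives a tower of fibrations, whose nonempty fibres are equivalent to products of loop spaces $\Omega^nZ$ with $n\geq 1$. So each stage has solvable fundamental groups. A perfect subgroup therefore lies in the kernel of the map to the limit of these groups. This kernel is a $\lim^1$ of second homotopy groups, and it is abelian.

The group $G_0$ of example \ref{Symmetric} and Thompson's group $F$ have nontrivial perfect commutator subgroups (for $F$, see \cite{FH}). This is why a different group is needed in the connected case.
\end{obs}

\section{The obstruction}

\begin{defi}
Let $Z$ be a Kan complex and $X=(X_j)$ a pro-space. We denote by $\Phi_Z(X)$ the groupoid
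$$\Phi_Z(X)=\mathop{\mathrm{colim}}_j\ \Pi\big(Z^{X_j}\big).$$
This is a contravariant functor from $\pro\Ss$ to groupoids.
\end{defi}

A weak equivalence $K\rightarrow L$ induces an equivalence $\Pi(Z^L)\rightarrow\Pi(Z^K)$, and a filtered colimit of equivalences of groupoids is an equivalence. So $\Phi_Z$ sends level weak equivalences to equivalences. It thus induces a functor from $\Ho(\pro\Ss)$ to the category of groupoids and isomorphism classes of functors.

\begin{lema}\label{Phi}
Let $f$ be a morphism of $\Ho(\pro\Ss)$ such that $\pi(f)$ is invertible, and let $Z$ be a Kan complex.\\
\textbf{i.} $\Phi_Z(f)$ is faithful, and it is bijective on isomorphism classes of objects.\\
\textbf{ii.} If $f$ has a left or a right inverse, then $\Phi_Z(f)$ is an equivalence.
\end{lema}

\begin{proof}
The set of isomorphism classes of objects of $\Phi_Z(X)$ is $\mathrm{colim}_j[X_j,Z]$, which is the set of morphisms $\pi(X)\rightarrow Z$ in $\pro\Ho(\Ss)$. Consider next the pairs $(u,\alpha)$ formed by an object $u$ and an automorphism $\alpha$ of $u$. The isomorphism classes of such pairs in $\Pi(Z^{X_j})$ form the set $[\mathbb{S}^1,Z^{X_j}]=[X_j,Z^{\mathbb{S}^1}]$. So in $\Phi_Z(X)$ they form the set of morphisms $\pi(X)\rightarrow Z^{\mathbb{S}^1}$. Both identifications are natural on $\pro\Ss$, and hence on its localization.

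Therefore $\Phi_Z(f)$ is bijective on isomorphism classes of objects, and on isomorphism classes of pairs. If it sends $\alpha\in\Aut(u)$ to an identity, then $(u,\alpha)\cong(u,1)$, and so $\alpha=1$. This proves \textit{i}.

Let $g$ be a one-sided inverse of $f$. Then $\pi(g)$ is invertible, so \textit{i} applies to $g$ too. Write $\Psi$, $\Psi'$ for $\Phi_Z(f)$, $\Phi_Z(g)$, in the order that makes $\Psi\Psi'$ an equivalence. For each object $u$, the two maps
$$\Aut(u)\longrightarrow\Aut(\Psi'u)\longrightarrow\Aut(\Psi\Psi'u)$$
are injective and their composite is bijective. Hence both are bijective. Since $\Psi$ and $\Psi'$ are bijective on isomorphism classes, both are equivalences.
\end{proof}

\begin{num}\label{Alpha}
Fix a staircase, with associated map $f:X\rightarrow Y$, and take $Z=Y_0=BG_0$. For $m\geq 1$ there are two maps $u_m,v_m:Y_m\rightarrow Z$, induced by the functors
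$$u_m(s;g)=c_m(s)\,g\,c_m(s)^{-1},\qquad v_m(s;g)=g .$$
The first one is the composite $q_0\cdots q_{m-1}$ of bonding maps. They are related by the transformation $c_m:v_m\Rightarrow u_m$.

By (St3), the maps $\gamma_0,\ldots,\gamma_{m-1}$ centralize $G_{m+1}$. It follows that $u_m$ and $v_m$ have the same restriction $w_m$ to $X_m$, and that $\gamma_0$ is a transformation $w_m\Rightarrow w_m$. We denote the corresponding loop by
$$\alpha_m\in\pi_1(Z^{X_m},w_m).$$
The $u_m$, $w_m$ and $\alpha_m$ are compatible with the bonding maps. So they define an object $u$ of $\Phi_Z(Y)$, its image $w$ in $\Phi_Z(X)$, and an automorphism $\alpha$ of $w$.
\end{num}

\begin{prop}\label{NotFull}
If the staircase is essential, then for no $m\geq 1$ does $\alpha_m$ lie in the image of
$$f_m^\ast:\pi_1(Z^{Y_m},u_m)\longrightarrow\pi_1(Z^{X_m},w_m).$$
In particular, $\alpha$ is not the image of an automorphism of $u$, and $\Phi_Z(f)$ is not full.
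\end{prop}

\begin{proof}
Assume that $\alpha_m=f_m^\ast\beta$. Using the path $c_m$ from $v_m$ to $u_m$, form the loop
$$\beta'=c_m^{-1}\,\beta\,c_m\ \in\ \pi_1(Z^{Y_m},v_m).$$
Let $t:P_{m+1}\rightarrow Y_m$ be the map $t(s_0,\ldots,s_m)=(s_0,\ldots,s_{m-1};\ast)$. It factors through $X_m$, and both $u_mt$ and $v_mt$ are the trivial map. In $\pi_1(Z^{P_{m+1}},\ast)$ we have $t^\ast\beta=\langle\gamma_0\rangle$, because $\beta$ restricts to $\alpha_m$ on $X_m$. We also have $t^\ast c_m=\langle c_m\rangle$. Consequently
$$t^\ast\beta'=\langle c_m^{-1}\gamma_0\,c_m\rangle=\langle x_m\rangle .$$

On the other hand, $\gamma_m$ takes its values in $G_m$. So it defines a transformation $t\Rightarrow t$ between functors $P_{m+1}\rightarrow P_m\times G_m$, and hence a homotopy $H:P_{m+1}\times\Delta[1]\rightarrow Y_m$ from $t$ to $t$. The loop $v_mH$ represents $\langle\gamma_m\rangle$.

Choose a homotopy $b:Y_m\times\Delta[1]\rightarrow Z$ representing $\beta'$, and consider the composite
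$$P_{m+1}\times\Delta[1]\times\Delta[1]\xrightarrow{\ H\times 1\ }Y_m\times\Delta[1]\xrightarrow{\ b\ }Z .$$
This is a square in $Z^{P_{m+1}}$. Two of its opposite sides are $v_mH$, and the other two represent $t^\ast\beta'$. Therefore $\langle x_m\rangle$ and $\langle\gamma_m\rangle$ commute. By (\ref{Loops}), $x_m$ and $\gamma_m$ commute in $[P_{m+1},G_0]$, and the staircase is not essential.

For the last assertion, an automorphism of $u$ with image $\alpha$ would be represented, for $m$ large enough, by a loop $\beta$ at $u_m$ with $f_m^\ast\beta=\alpha_m$.
\end{proof}

\begin{thm}\label{Obstruction}
The map associated with an essential staircase is invertible in $\pro\Ho(\Ss_\ast)$, and it has neither a left nor a right inverse in $\Ho(\pro\Ss)$ or in $\Ho(\pro\Ss_\ast)$.
\end{thm}

\begin{proof}
The first assertion is proposition \ref{WeakInverse}. It implies that the map is invertible in $\pro\Ho(\Ss)$. By lemma \ref{Phi} \textit{ii} and proposition \ref{NotFull}, the map has no one-sided inverse in $\Ho(\pro\Ss)$. A one-sided inverse in $\Ho(\pro\Ss_\ast)$ would give one, by forgetting base points.
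\end{proof}

\section{The unitriangular staircase}

In this section $k$ is a nonzero commutative ring, $r\geq 1$ is an integer, and $a_j=r+1+j$.

\begin{num} \textbf{The entries}.\\
For a pointed space $K$, let $\widetilde{k}[K]=k[K]/k[\ast]$ be the reduced free simplicial $k$-module on $K$. Its homotopy groups are the reduced homology groups of $K$ with coefficients in $k$. For $0\leq i<l$ we set
$$A_i=\widetilde{k}[\mathbb{S}^{a_i}],\qquad
A_{il}=A_i\otimes_k A_{i+1}\otimes_k\cdots\otimes_k A_{l-1}=\widetilde{k}[\mathbb{S}^{a_i}\wedge\cdots\wedge\mathbb{S}^{a_{l-1}}],$$
where tensor products are taken degreewise. Thus $A_{il}$ is an Eilenberg--Mac Lane space of type $(k,\,a_i+\cdots+a_{l-1})$. It is zero in simplicial degrees less than $a_{l-1}$.
\end{num}

\begin{num}\label{Group} \textbf{The groups and the steps}.\\
Let $G_0$ be the simplicial group of upper unitriangular matrices $g$, with rows and columns indexed by $0,1,2,\ldots$, whose entry $g_{il}$ lies in $A_{il}$ for all $i<l$. Faces and degeneracies act on each entry. The product is
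$$(gh)_{il}=g_{il}+h_{il}+\sum_{i<n<l}g_{in}\otimes h_{nl} .$$
It is associative. The inverse of $g$ is $\sum_{e\geq 0}(1-g)^e$, which is a finite sum in each entry.

Let $G_j\subset G_0$ be the subgroup of those $g$ with $g_{il}=0$ whenever $i<j$ and $i<l$. As a space,
\begin{equation}\label{Product}
G_j=\prod_{j\leq i<l}A_{il}.
\end{equation}
For $s\in A_{il}$, write $sE_{il}$ for the matrix with entry $s$ in place $(i,l)$ and zeros elsewhere. We take $S_j=A_j$, pointed at $0$, and
$$\gamma_j:A_j\longrightarrow G_j,\qquad\gamma_j(s)=1+sE_{j,j+1}.$$
\end{num}

\begin{prop}\label{Essential}
The sequence $(G_j,A_j,\gamma_j)$ is an essential staircase.
\end{prop}

\begin{proof}
Axioms (St1) and (St2) hold by definition. To see (St3), let $g\in G_{j+2}$. Row $j+1$ and column $j$ of $g-1$ are zero. Hence $sE_{j,j+1}\,(g-1)=0=(g-1)\,sE_{j,j+1}$, and $g$ commutes with $\gamma_j(s)$.

Let $m\geq 1$, and let $(s_0,\ldots,s_m)$ be a simplex of $P_{m+1}$. Expanding the product $\gamma_0\cdots\gamma_{m-1}$ we find
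$$c_m=1+\sum_{0\leq i<l\leq m}(s_i\otimes\cdots\otimes s_{l-1})E_{il}.$$
Column $0$ of $c_m^{-1}-1$ is zero, so $c_m^{-1}\,s_0E_{01}=s_0E_{01}$. Therefore
$$x_m=1+s_0E_{01}\,c_m=1+\sum_{l=1}^{m}(s_0\otimes\cdots\otimes s_{l-1})E_{0l}.$$
Since $\gamma_m=1+s_mE_{m,m+1}$ and $m\geq 1$, the entries in place $(0,m+1)$ are
$$(x_m\gamma_m)_{0,m+1}=s_0\otimes\cdots\otimes s_m,\qquad(\gamma_mx_m)_{0,m+1}=0 .$$
Taking this entry is a map of spaces $G_0\rightarrow A_{0,m+1}$. So if $x_m\gamma_m$ and $\gamma_mx_m$ were homotopic, the map
$$\mu:A_0\times\cdots\times A_m\longrightarrow A_{0,m+1},\qquad\mu(s_0,\ldots,s_m)=s_0\otimes\cdots\otimes s_m$$
would be homotopic to zero. The next lemma excludes this.
\end{proof}

\begin{lema}
The map $\mu$ is not homotopic to zero.
\end{lema}

\begin{proof}
Put $K=\mathbb{S}^{a_0}\times\cdots\times\mathbb{S}^{a_m}$, $L=\mathbb{S}^{a_0}\wedge\cdots\wedge\mathbb{S}^{a_m}$ and $d=a_0+\cdots+a_m$. Restrict $\mu$ along the canonical maps $\mathbb{S}^{a_i}\rightarrow A_i$. The result is a map $K\rightarrow\widetilde{k}[L]$, whose linear extension $k[K]\rightarrow\widetilde{k}[L]$ is induced by the collapse $K\rightarrow L$.

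A homotopy from this restriction to zero would extend linearly to a simplicial homotopy from $k[K]\rightarrow\widetilde{k}[L]$ to zero. But on $\pi_d$ the latter map is $H_d(K;k)\rightarrow\widetilde{H}_d(L;k)$, which is an isomorphism between free $k$-modules of rank one.
\end{proof}

\begin{thm}\label{Main}
Let $r\geq 1$ and let $k$ be a nonzero commutative ring. There is a level inclusion $f:X\rightarrow Y$ of towers of pointed Kan complexes with the following properties.\\
\textbf{i.} All the $X_j$ and $Y_j$ are $r$-connected, and their homotopy groups are free $k$-modules of finite rank. If $k$ is finite, they have finitely many simplices in each dimension.\\
\textbf{ii.} $f$ is invertible in $\pro\Ho(\Ss_\ast)$.\\
\textbf{iii.} $f$ has neither a left nor a right inverse in $\Ho(\pro\Ss_\ast)$, nor in $\Ho(\pro\Ss)$.
\end{thm}

\begin{proof}
Let $f$ be the map associated with the staircase (\ref{Group}). Parts \textit{ii} and \textit{iii} follow from proposition \ref{Essential} and theorem \ref{Obstruction}.

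Each $X_j$ and $Y_j$ is a finite product of Kan complexes of the form $A_i$ or $BG_i$, so it suffices to check \textit{i} on these. The only nonzero homotopy group of $A_i$ is $k$, in degree $a_i>r$. By (\ref{Product}), $\pi_nG_j$ is a product of copies of $k$, one for each pair $j\leq i<l$ with $a_i+\cdots+a_{l-1}=n$. There are finitely many such pairs, and there are none if $n\leq r$. Since $\pi_{n+1}BG_j\cong\pi_nG_j$, the assertions on homotopy groups follow.

In a given simplicial degree, all the $A_{il}$ are finitely generated and only finitely many of them are nonzero. So if $k$ is finite, then $A_i$, $G_j$ and $BG_j$ are finite in each degree.
\end{proof}

\begin{obs}\mbox{}\\
\textsc{I.} For $k=\mathbb{F}_p$, the realizations of $X_j$ and $Y_j$ are CW complexes with finite skeleta, whose homotopy groups are finite $p$-groups. For $k=\mathbb{Q}$ they are rational spaces of finite $\mathbb{Q}$-type. So the answer to the Edwards--Hastings problem is negative at each prime, and also in rational homotopy theory.\\
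\textsc{II.} There is no such example among towers of spectra. Assume that $r_jf_{j+1}\simeq p_j$ and $f_jr_j\simeq q_j$, and let $C_j$ be the cofibre of $f_j$. By the first relation, $C_{j+2}\rightarrow C_{j+1}\rightarrow\Sigma X_{j+1}$ is null, so $C_{j+2}\rightarrow C_{j+1}$ factors through $Y_{j+1}$. By the second one, $Y_{j+1}\rightarrow C_j$ is null. Hence $C_{j+2}\rightarrow C_j$ is null, the tower of cofibres is trivial, and $f$ is invertible in the strong sense. Theorem \ref{Main} shows that no amount of connectivity can replace stability in this argument.
\end{obs}

\section{Some consequences}

We keep the map $f:X\rightarrow Y$ of theorem \ref{Main}, with $k=\mathbb{F}_p$, together with the notations of (\ref{Towers}) and (\ref{Alpha}). By a \textit{tower of finite type} we mean a tower of pointed $r$-connected spaces, each with finitely many simplices in each dimension.

\begin{cor}\label{Endo}
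There is a tower $X$ of finite type with an endomorphism $e$ in $\Ho(\pro\Ss_\ast)$ such that $\pi(e)=1$ and $e$ is not invertible.
\end{cor}

\begin{proof}
We straighten the homotopies as in \cite[\S 5.2]{EH1}. Let $Y'$ be the tower with terms $Y_j$ and bonding maps $q'_j=f_jr_j$. The inclusions $f_j$ form a level map $f':X\rightarrow Y'$. It is an isomorphism of $\pro\Ss_\ast$, with inverse given by the $r_j$. Since $q'_j\simeq q_j$, the towers $Y$ and $Y'$ define the same tower in $\Ho(\Ss_\ast)$, and $\pi(f')=\pi(f)$.

Choose a level weak equivalence $i:Y\rightarrow\widehat{Y}$ to a tower $(\widehat{Y}_j,\widehat{q}_j)$ of fibrations between pointed Kan complexes. We construct pointed maps $\varphi_j:Y_j\rightarrow\widehat{Y}_j$, pointed homotopic to $i_j$, such that $\widehat{q}_j\varphi_{j+1}=\varphi_jq'_j$. Start with $\varphi_0=i_0$. Given $\varphi_j$, we have $\widehat{q}_ji_{j+1}=i_jq_j\simeq\varphi_jq'_j$, and lifting this pointed homotopy along $\widehat{q}_j$ provides $\varphi_{j+1}$.

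Then $\varphi:Y'\rightarrow\widehat{Y}$ is a level weak equivalence with $\pi(\varphi)=\pi(i)$. So $e=(f')^{-1}\varphi^{-1}\,i\,f$ satisfies $\pi(e)=1$. It is not invertible, because $f$ is not.
\end{proof}

The next statement does not mention the category $\Ho(\pro\Ss)$. It says that the gluing lemma fails for pro-homotopy equivalences.

\begin{cor}\label{Gluing}
There is a level inclusion $X\subset Y$ of towers of finite type which is invertible in $\pro\Ho(\Ss_\ast)$, and such that the inclusion of the first copy $Y\rightarrow Y\cup_XY$ is not invertible in $\pro\Ho(\Ss)$.
\end{cor}

\begin{proof}
We may replace $Y_j\cup_{X_j}Y_j$ by the weakly equivalent double mapping cylinder
$$D_j=(Y_j\times\partial\Delta[1])\cup(X_j\times\Delta[1]).$$
For $m\geq 1$, let $\theta_m,\theta'_m:D_m\rightarrow Z$ be equal to $u_m$ on both copies of $Y_m$. On $X_m\times\Delta[1]$, let $\theta_m$ be the homotopy induced by $\gamma_0:w_m\Rightarrow w_m$, and let $\theta'_m$ be the constant homotopy. These maps define two morphisms $D\rightarrow Z$ which agree on the first copy of $Y$.

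If $Y\rightarrow D$ were invertible in $\pro\Ho(\Ss)$, then $\theta_m$ and $\theta'_m$ would be homotopic for some $m$. On the two copies of $Y_m$, a homotopy between them restricts to two loops $\beta_0,\beta_1$ at $u_m$. On $X_m\times\Delta[1]$ it gives the relation $f_m^\ast(\beta_1)\,\alpha_m=f_m^\ast(\beta_0)$. So $\alpha_m=f_m^\ast(\beta_1^{-1}\beta_0)$, against proposition \ref{NotFull}.
\end{proof}

Recall that a tower $X$ is \textit{movable} if for each $n$ there is $m\geq n$ such that $X_m\rightarrow X_n$ factors, up to pointed homotopy, through $X_l\rightarrow X_n$ for every $l\geq n$. This property is invariant under isomorphisms of $\pro\Ho(\Ss_\ast)$ \cite[chapter II, \S 6]{MS}. It holds in particular if all the bonding maps have pointed sections.

\begin{cor}\label{Movable}
There is a level map between movable towers of finite type which is invertible in $\pro\Ho(\Ss_\ast)$, and not in $\Ho(\pro\Ss_\ast)$ or in $\Ho(\pro\Ss)$.
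\end{cor}

\begin{proof}
For $j\geq 1$ set
$$X^+_j=X_1\vee\cdots\vee X_{j-1}\vee X_j\ \subset\ Y^+_j=X_1\vee\cdots\vee X_{j-1}\vee Y_j .$$
Thus $Y^+_{j+1}=X^+_j\vee Y_{j+1}$. Define $q^+_j:Y^+_{j+1}\rightarrow Y^+_j$ to be the inclusion on $X^+_j$ and $q_j$ on $Y_{j+1}$. It restricts to a retraction $p^+_j:X^+_{j+1}\rightarrow X^+_j$. So we have a level inclusion $f^+:X^+\rightarrow Y^+$, and $X^+$ is movable.

Let $r^+_j:Y^+_{j+1}\rightarrow X^+_j$ be the identity on $X^+_j$ and $r_j$ on $Y_{j+1}$. Then $r^+_jf^+_{j+1}=p^+_j$. Also $f^+_jr^+_j\simeq q^+_j$, because the homotopy $f_jr_j\simeq q_j$ is pointed. As in proposition \ref{WeakInverse}, $f^+$ is invertible in $\pro\Ho(\Ss_\ast)$. In particular $Y^+$ is movable too.

Since $X^+_1=X_1$ and $Y^+_1=Y_1$, the map $u_1$ defines an object $u^+$ of $\Phi_Z(Y^+)$, and $\alpha_1$ defines an automorphism $\alpha^+$ of its image in $\Phi_Z(X^+)$. The inclusions of the last summands are level maps $X\rightarrow X^+$ and $Y\rightarrow Y^+$, compatible with $f$ and $f^+$. They send $u^+$ to $u$ and $\alpha^+$ to $\alpha$. If $\alpha^+$ were the image of an automorphism of $u^+$, then $\alpha$ would be the image of an automorphism of $u$, against proposition \ref{NotFull}. So $\Phi_Z(f^+)$ is not full, and we conclude by lemma \ref{Phi} \textit{ii}.
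\end{proof}

\end{document}
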